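\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand\Q{{\mathbb Q}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\rH{{\mathrm H}}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[A short count of decomposable polynomials]{A short count of decomposable polynomials with integer coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{11C08, 11P21, 12D05}

\keywords{Decomposable polynomial, height, lattice point, asymptotic formula}

\begin{abstract}
Dubickas and Sha found the order of magnitude of the number of decomposable integer polynomials with given degree and height at most $H$.
We give a short proof of their theorem, which treats monic and non-monic polynomials together and rests on the intermediate value theorem and the convergence of one series.
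We also recover their finer estimates, and extend their asymptotic formula for monic polynomials from even degrees to all composite degrees.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and background}

We say that $f\in\Z[x]$ is \textit{decomposable} if $f=g\circ h$ for some $g,h\in\Z[x]$ of degree at least $2$.
The \textit{height} $\rH(f)$ of a real polynomial $f$ is the largest modulus of its coefficients.

The theory of such decompositions goes back to Ritt \cite{Ritt}.
For counting results over finite fields see Giesbrecht \cite{Gie} and von zur Gathen \cite{Gath15}, and for real and complex analogues see von zur Gathen and Matera \cite{GM}.
Over the integers, decomposable polynomials are among the exceptions counted in van der Waerden's conjecture on Galois groups, now a theorem of Bhargava \cite{Bhargava}.

Dubickas and Sha \cite{DS} determined, up to constant factors, how many integer polynomials of given degree and bounded height are decomposable.
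For monic polynomials of even degree they obtained asymptotic formulas, and they predicted a similar formula in odd composite degree.
We know of no other proof of these results and of no proof of the prediction.
Our purpose is to give a simpler proof of their main theorem.
We then recover their other theorems and settle the prediction.

\subsection{Set-up and approach}\label{sec:setup}

Throughout, $H\ge2$ is an integer, $n$ is a composite number with least prime factor $\ell$, and
$$
k=n/\ell .
$$
The constants implied by $O$, $\ll$ and $\asymp$ depend at most on $n$.

Let $P_n^*$ be the set of $f\in\Z[x]$ of degree $n$ such that $f(0)=0$, the leading coefficient is positive, and the coefficients have greatest common divisor $1$.
Let $P_n$ be the set of its monic members.
Following \cite{DS}, we write $D_n(H)$ and $D_n^*(H)$ for the sets of decomposable polynomials of height at most $H$ in $P_n$ and in $P_n^*$, respectively.

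Suppose that $f=g\circ h\in P_n^*$, where $g,h\in\Z[x]$ have degrees $d,m\ge2$.
On replacing $h$ by $\pm(h-h(0))$ and $g(x)$ by $g(h(0)\pm x)$, we can arrange that $g$ and $h$ vanish at $0$ and have positive leading coefficients.
A prime dividing $g$ or $h$ would then divide $f$.
So we always assume that
\begin{equation}\label{eq:normal}
g\in P_d^*,\qquad h\in P_m^*,\qquad dm=n,\qquad 2\le d,m\le k .
\end{equation}
If $f$ is monic, then so are $g$ and $h$.

From \cite{DS} we take the plan of fixing $h$ and bounding the coefficients of $g$, as well as the examples giving the lower bound.
Both steps of the upper bound are done differently.

First, the coefficients of $g$ are bounded in \cite{DS} by factoring $g$ over the complex numbers, comparing heights with Mahler measures, and estimating the symmetric functions of the roots.
We observe instead that $h$ maps $[0,1]$ onto a long interval, on which $g$ is no larger than $f$ is on $[0,1]$.

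Second, in \cite{DS} the count for each pair $(d,m)$ falls into one of three regimes, and the resulting exponents are then compared, once in the monic and once in the non-monic case.
We use only that $d,m\le k$, and bound all coefficients of $g$ after the first by the same quantity.
Every pair $(d,m)$, in both cases, then leads to a series $\sum b^{-r}$ with $r\ge2$, and there is nothing to compare.

\section{Main results}

\subsection{The order of magnitude}

Our main concern is the following result, which is \cite[Theorems 1 and 7]{DS}.

\begin{theorem}\label{thm:main}
For each composite $n\ge6$ we have
$$
\#D_n(H)\asymp H^{\frac n\ell-1},
$$
and for each composite $n\ge4$ we have
$$
\#D_n^*(H)\asymp H^{\frac n\ell}.
$$
\end{theorem}

Its complete proof consists of Sections~\ref{sec:basic} and~\ref{sec:main}.

\subsection{Finer estimates}

The same count shows that few polynomials have a decomposition with $\deg g\ne k$.

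\begin{theorem}\label{thm:rest}
The number of $f\in D_n(H)$ having a decomposition $g\circ h$ with $2\le\deg g<k$ is $O(H^{3/2})$ if $n=6$, and $O(H^{k-2})$ otherwise.
For $D_n^*(H)$ the corresponding bounds are $O(H^2\log H)$ and $O(H^{k-3/2})$.
\end{theorem}

Each remaining $f$ is a composition of indecomposable polynomials of degrees $k$ and $\ell$, so this gives \cite[Theorems 6 and 9]{DS}.

For $n=dm$ with $d,m\ge2$, let $D_{n,d}(H)$ and $D_{n,d}^*(H)$ consist of those members of $D_n(H)$ and $D_n^*(H)$ which have a decomposition with $\deg g=d$.
The next statement combines \cite[Theorems 5 and 8]{DS}.

\begin{theorem}\label{thm:nd}
Let either $N=\#D_{n,d}(H)$ and $(p,q)=(d-1,m-1)$, or $N=\#D_{n,d}^*(H)$ and $(p,q)=(d,m)$. Then,
$$
N\asymp
\begin{cases}
H^p & \text{if } p(p+1)>2q,\\
H^p\log H & \text{if } p(p+1)=2q,\\
H^{\frac{d-1}2+\frac qd} & \text{if } p(p+1)<2q.
\end{cases}
$$
\end{theorem}

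Finally, each $h\in P_\ell$ defines a norm
$$
|a|_h=\rH(a_1h+\dots+a_{k-1}h^{k-1})
$$
on $\R^{k-1}$. Let $v(h)$ be the volume of its unit ball.

\begin{theorem}\label{thm:asy}
We have $\#D_4(H)=2H\log H+O(H)$.
For each composite $n\ge6$ the series $\kappa_n=\sum_{h\in P_\ell}v(h)$ converges, and
$$
\#D_n(H)=\kappa_nH^{k-1}+
\begin{cases}
O(H^{3/2}) & \text{if } n=6,\\
O(H^{5/3}) & \text{if } n=9,\\
O(H^{k-2}) & \text{otherwise}.
\end{cases}
$$
Moreover, $\kappa_6=8\zeta(3)-5/8$, and the exponent $5/3$ for $n=9$ is best possible.
\end{theorem}

For even $n$ these formulas are \cite[Theorems 2--4]{DS}.
For odd $n$ they confirm the asymptotic behaviour predicted after \cite[Theorem 4]{DS}.
They also show that $n=9$ is the only composite $n\ge8$ for which the error term $O(H^{k-2})$ fails.

After the auxiliary results of Section~\ref{sec:pre}, we prove Theorem~\ref{thm:main} in Section~\ref{sec:main} and the finer estimates in Section~\ref{sec:finer}.

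\section{Preliminaries}\label{sec:pre}

\subsection{Two basic results}\label{sec:basic}

The following inequality is due to Dubickas and Sha \cite[Lemma 10]{DS}, who proved it for complex polynomials and with an explicit constant.
The real case is all that the counting needs.
We reduce it to the classical fact that a polynomial which is small on a long interval has small coefficients (see, e.g., \cite[Section 3]{PR}).

\begin{lemma}\label{lem:height}
There is a constant $c\ge1$, depending only on $n$, with the following property.
Let $dm=n$, let $g=a_dx^d+\dots+a_1x\in\R[x]$, possibly with $a_d=0$, and let $h\in\R[x]$ have degree $m$ and satisfy $h(0)=0$. Then,
$$
|a_j|\,\rH(h)^j\le c\,\rH(g\circ h)\qquad(1\le j\le d).
$$
\end{lemma}

\begin{proof}
Put $\|u\|=\max_{0\le x\le1}|u(x)|$.
Any two norms on a finite-dimensional space are equivalent, so $\|u\|\asymp\rH(u)$ for real polynomials $u$ of degree at most $n$.

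Let $y$ be a value of $h$ on $[0,1]$ with $|y|=\|h\|$.
Since $h(0)=0$, every number between $0$ and $y$ is a value of $h$ on $[0,1]$, and hence $\|g(yx)\|\le\|g\circ h\|$.
As $a_jy^j$ is a coefficient of $g(yx)$, we get
\[
|a_j|\,\rH(h)^j\ll|a_jy^j|\ll\|g(yx)\|\le\|g\circ h\|\ll\rH(g\circ h).\qedhere
\]
\end{proof}

For non-monic lower bounds we repeat the observation in \cite[Lemma 12]{DS}.

\begin{lemma}\label{lem:coprime}
Let $t\ge2$ and $X_1,\dots,X_t\ge1$.
At least a third of the integer points of $[1,X_1]\times\dots\times[1,X_t]$ have coordinates with greatest common divisor $1$.
\end{lemma}

\begin{proof}
The proportion of points divisible by an integer $u\ge2$ is at most $u^{-2}$, and $\sum_{u\ge2}u^{-2}<2/3$.
\end{proof}

\subsection{Tools for the finer estimates}

The next two lemmas are needed only for Theorems~\ref{thm:nd} and~\ref{thm:asy}.
The first, together with its proof, is classical; compare \cite[Corollary 2.3]{Gath90} and \cite[Lemmas 14 and 15]{DS}.

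\begin{lemma}\label{lem:unique}
Composition is an injection $P_d^*\times P_m^*\to P_{dm}^*$.
\end{lemma}

\begin{proof}
If $g\in P_d^*$ and $h\in P_m^*$, then both are non-constant modulo every prime.
Hence so is $g\circ h$, and $g\circ h\in P_{dm}^*$.

Let $f=g_1\circ h_1=g_2\circ h_2$ have leading coefficient $a$, and let $u_i\in\Q[x]$ be the monic scalar multiple of $h_i$.
Both polynomials $f-au_i^d$ have degree at most $(d-1)m$, and therefore so does
$$
u_1^d-u_2^d=(u_1-u_2)(u_1^{d-1}+u_1^{d-2}u_2+\dots+u_2^{d-1}).
$$
The last factor has degree exactly $(d-1)m$.
So $u_1-u_2$ is constant, and it vanishes at $0$.
Thus $h_1,h_2\in P_m^*$ are proportional, which forces $h_1=h_2$ and then $g_1=g_2$.
\end{proof}

The second is a simple case of a lemma of Davenport \cite{Dav}.

\begin{lemma}\label{lem:lattice}
Let $K\subset\R^r$ be a compact convex set lying in the box $|a_j|\le X_j$, where $X_1\ge\dots\ge X_r\ge1$. Then,
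$$
|\#(K\cap\Z^r)-\vol K|\le r3^{r-1}X_1\cdots X_{r-1}.
$$
\end{lemma}

\begin{proof}
Sum the indicator function of $K$ over $\Z^r$, and replace the sums by integrals one variable at a time.
A line parallel to an axis meets $K$ in an interval, and the number of integers in an interval differs from its length by at most $1$.
Also, $[-X_i,X_i]$ has counting measure and length at most $3X_i$.
So the $j$th replacement changes the total by at most $\prod_{i\ne j}3X_i$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Put $r=k-1$ in the monic case and $r=k$ in the non-monic case.
The assumptions on $n$ say that $r\ge2$, and we must show that the number of polynomials is $\asymp H^r$.

For the lower bound, take the polynomials $g(x^\ell)$, where $g$ has height at most $H$ and lies in $P_k$ or $P_k^*$, respectively.
There are $(2H+1)^r$ of them in the first case, and at least $H^r/3$ in the second by Lemma~\ref{lem:coprime}.

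For the upper bound, fix one of the fewer than $n$ pairs $(d,m)$ in \eqref{eq:normal}.
As $d,m\le k$, each of $g$ and $h$ is determined by its coefficients at $x,\dots,x^r$.
In particular, there are $O(b^{r-1})$ polynomials $h$ of any given height $b$, because for $b\ge2$ one of these $r$ coefficients is $\pm b$.

Fix such an $h$ and suppose that $\rH(g\circ h)\le H$.
Write $g=\sum_{j\ge1}a_jx^j$, with $a_j=0$ for $j>d$.
Lemma~\ref{lem:height} gives
$$
|a_1|\le cH/b\qquad\text{and}\qquad|a_j|\le cH/b^2\quad\text{for all } j\ge2 .
$$
Taking $j=d$, we see that $cH/b^2\ge1$.
Hence there are at most $3cH/b$ choices for $a_1$, and at most $3cH/b^2$ for each of $a_2,\dots,a_r$.
The number of pairs $(g,h)$ is therefore
\begin{equation}\label{eq:count}
\ll\sum_{b\le\sqrt{cH}}b^{r-1}\cdot\frac Hb\Big(\frac H{b^2}\Big)^{r-1}
\le H^r\sum_{b=1}^\infty\frac1{b^r}\ll H^r .
\end{equation}
This proves the theorem. \qed

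\section{Proofs of the finer estimates}\label{sec:finer}

\subsection{Proof of Theorem \ref{thm:rest}}

Keep the notation of Section~\ref{sec:main}.
If $2\le d\le k-t$, then $g$ is already determined by $a_1,\dots,a_{r-t}$.
So we may drop $t$ factors $H/b^2$ from \eqref{eq:count}, and the number of pairs is
$$
\ll H^{r-t}\sum_{b\le\sqrt{cH}}b^{2t-r}.
$$
For $n=6$ take $t=1$. This gives $O(H^{3/2})$ for $r=2$ and $O(H^2\log H)$ for $r=3$.

If $d=k-1\ge2$ divides $n=k\ell$, then $d=\ell$, so $n=\ell(\ell+1)$ is even and $n=6$.
Thus for $n\ne6$ and $2\le d<k$ we may take $t=2$, and $k\ge4$.
In the monic case $r\ge3$ and the sum over $b$ is $O(H)$.
In the non-monic case $r\ge4$ and the sum is $O(H^{1/2})$.
This gives $O(H^{k-2})$ and $O(H^{k-3/2})$, respectively. \qed

\subsection{Proof of Theorem \ref{thm:nd}}

Since $x^n$ is always counted, we may assume that $H$ is large.
By Lemma~\ref{lem:unique}, $N$ is the number of pairs $(g,h)$ in $P_d\times P_m$, or in $P_d^*\times P_m^*$, with $\rH(g\circ h)\le H$.
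Put $\sigma=p(p+1)/2$, and fix $h$ of height $b$.

By Lemma~\ref{lem:height}, there is no suitable $g$ unless $b^d\le cH$, and in that case there are $O(H^pb^{-\sigma})$.
Conversely, we have
\begin{equation}\label{eq:power}
\rH(h^j)\le(mb)^j,
\end{equation}
so $g$ is suitable whenever $1\le a_j\le\delta H/b^j$ for $1\le j\le d$, where $\delta=1/(dm^d)$.
If $b^d\le\delta H$, this gives $\gg H^pb^{-\sigma}$ choices of $g$; in the non-monic case we use Lemma~\ref{lem:coprime} here.

Likewise, the number of $h$ of height at most $X$ is $\asymp X^q$ for every $X\ge1$.
Partial summation therefore gives
$$
\sum_{\rH(h)\le X}\rH(h)^{-\sigma}\asymp\sum_{b\le X}b^{q-1-\sigma}.
$$
For both $X=(cH)^{1/d}$ and $X=(\delta H)^{1/d}$, the right side has order $1$, $\log H$ or $H^{(q-\sigma)/d}$, according as $\sigma>q$, $\sigma=q$ or $\sigma<q$.
It remains to multiply by $H^p$ and to note that $p-\sigma/d=(d-1)/2$ for both values of $p$. \qed

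\subsection{Proof of Theorem \ref{thm:asy}}

Put $r=k-1$, $s=k(k-1)/2$ and $B=(cH)^{1/k}$.
There are $\asymp b^{\ell-2}$ polynomials $h\in P_\ell$ of height $b$.
For each of them, Lemma~\ref{lem:height} and \eqref{eq:power} give $|a|_h\asymp\max_j|a_j|b^j$, and so
\begin{equation}\label{eq:v}
v(h)\asymp b^{-s}.
\end{equation}
Let $V(h)$ be the number of integer points in the compact convex set
$$
K_h=\{a\in\R^r:\ \rH(h^k+a_rh^r+\dots+a_1h)\le H\}.
$$
By Lemmas~\ref{lem:height} and~\ref{lem:unique},
\begin{equation}\label{eq:sum}
\#D_{n,k}(H)=\sum_{h\in P_\ell,\ \rH(h)\le B}V(h).
\end{equation}

Let $b=\rH(h)\le B$.
By Lemma~\ref{lem:height}, $K_h$ lies in the box $|a_j|\le cH/b^j$, so Lemma~\ref{lem:lattice} yields
\begin{equation}\label{eq:vol}
V(h)=\vol K_h+O(H^{r-1}b^{r-s}).
\end{equation}
Put $E=\rH(h^k)$, so that $E\ll b^k\ll H$.
By the triangle inequality, $K_h$ contains the set $|a|_h\le H-E$ and is contained in the set $|a|_h\le H+E$.
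Both have volume $v(h)(H^r+O(H^{r-1}E))$, even if the first is empty.
Hence, by \eqref{eq:v} and \eqref{eq:vol},
\begin{equation}\label{eq:V}
V(h)=v(h)H^r+O(H^{r-1}b^{k-s}).
\end{equation}

For $n=4$ this reads $V(h)=2H/b+O(b)$.
There are three $h$ of height $1$ and two of each greater height, so \eqref{eq:sum} gives
$$
\#D_4(H)=4H\log B+O(H)=2H\log H+O(H).
$$

Now let $n\ge6$.
Then $s\ge k\ge\ell$, so the series $\kappa_n$ converges by \eqref{eq:v}.
With $e=\ell-2+k-s$, we deduce from \eqref{eq:v}, \eqref{eq:sum} and \eqref{eq:V} that
$$
\#D_{n,k}(H)-\kappa_nH^r\ll H^{r-1}\sum_{b\le B}b^{e}+H^r\sum_{b>B}b^{e-k}.
$$
If $k\ge4$, then $e\le-2$, because $\ell=2$ for $k=4$ and $s\ge2k$ for $k\ge5$.
As $H\ll b^k$ in the second sum, the right side is $O(H^{r-1})$.
If $k=3$, then $n$ is $6$ or $9$ and $e=\ell-2$, and both terms are $O(H^{(\ell+2)/3})$.
Together with Theorem~\ref{thm:rest}, this proves the asymptotic formulas.

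Next, we evaluate $\kappa_6$; the two exceptional areas below also appear in \cite{DS}.
For $h=x^2+ux$ we have
$$
a_1h+a_2h^2=a_2x^4+2ua_2x^3+(a_1+u^2a_2)x^2+ua_1x .
$$
Thus $v(x^2)=4$.
For $|u|=b\ge1$, the substitution $X=ba_1$, $Y=b^2a_2$ shows that $b^3v(h)$ is the area of the region
$$
|X|\le1,\qquad|X/b+Y|\le1,\qquad|Y|\le b/2 .
$$
For $b\ge3$ the last condition is redundant and the area is $4$.
For $b=1,2$ the region is a rectangle of area $2b$ with two corners of area $b/8$ removed.
Therefore,
$$
\kappa_6=4+2\Big(\frac74+\frac7{16}+\sum_{b\ge3}\frac4{b^3}\Big)=8\zeta(3)-\frac58 .
$$

Finally, let $n=9$, so that $D_9(H)=D_{9,3}(H)$, $r=2$ and $s=3$.
The Brunn--Minkowski inequality (see \cite{Gardner}) gives $\vol K\le\vol\frac12(K-K)$ for every compact convex set $K\subset\R^2$.
Since $\frac12(K_h-K_h)$ lies in the ball $|a|_h\le H$, it follows from \eqref{eq:vol} that $V(h)\le v(h)H^2+O(H/b)$ for $b\le B$.
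So, by \eqref{eq:sum},
$$
\kappa_9H^2-\#D_9(H)\ge H^2\sum_{\rH(h)>B}v(h)+O(H^{4/3}).
$$
By \eqref{eq:v}, the last sum is $\asymp\sum_{b>B}b^{-2}\asymp H^{-1/3}$.
Hence the left side is $\gg H^{5/3}$ for large $H$, and the proof is complete. \qed

\end{document}
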